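\documentclass[11pt,a4paper]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\rank}{\operatorname{rank}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{Product Lifts of Two-Branch Bases:\\
Regular CSS LDPC Codes with Large Girth and Square-Root Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper constructs regular Calderbank--Shor--Steane (CSS) low-density parity-check codes whose degrees, girth, and growing distance are guaranteed together.
For every column weight \(J\ge3\) and every even row weight \(L>2J\), we obtain an infinite family of \((J,L)\)-regular codes of length \(n\) with same-type girth eight, rate at least \(1-2J/L\), and minimum distance \(\Theta(\sqrt n)\).
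The codes are lifts of the two-branch finite-field bases of Okada and Kasai.
At the base stage, we determine exactly when their coset conditions can be satisfied and give the coefficients in closed form.
At the lift stage, we replace the cyclic lift by lifts in which two families of permutations act on separate coordinates.
In particular, there are \((3,10)\)-regular codes with girth eight, rate at least \(2/5\), and distance \(\Theta(\sqrt n)\).
The same lifting theorem gives girth twelve at the least possible row weight when \(J-1\) is a prime power, and girth above any prescribed value for all sufficiently large even \(L\).
The results are asymptotic and use no computer search.
\end{abstract}

\section{Introduction}
A classical low-density parity-check (LDPC) code \cite{gallager} is usually designed by fixing its degrees, removing short cycles from its Tanner graph \cite{tanner}, and randomizing the remaining connections.
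When the column weight is at least three, this procedure also gives a distance that grows with the length.
A Calderbank--Shor--Steane (CSS) code \cite{cs,steane} needs two check matrices with \(H_XH_Z^{\mathsf T}=0\), and this equation prevents the connections from being randomized independently.
The resulting conflict between orthogonality, girth, and distance has been present since the early sparse-graph constructions \cite{mackay,hagiwara}.

One line of research obtains large distance and leaves the exact degrees free.
Hypergraph products have positive rate and distance \(\Theta(\sqrt n)\) \cite{tz}, and later constructions reach linear distance \cite{pk,lz}.
These results do not prescribe a column weight, a row weight, and a girth.
For example, the hypergraph product of a \((J,K)\)-regular matrix with itself has columns of weights \(J\) and \(K\).
It is regular only when \(J=K\), where its design rate is zero.
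That square case is studied in \cite{squarebase}.

A second line fixes the degrees and the girth, and then certifies the distance of individual codes.
Kasai obtained regular girth-eight codes from permutations of which only selected pairs commute \cite{barrier}.
Okada and Kasai introduced the two-branch finite-field base, found coefficients for selected \((J,L)\) by search, and lifted one base to a \((3,10)\)-regular \([[10240,4108,\,18\le d\le32]]\) code of girth at least eight \cite{twobranch}.
Their \((3,18)\)-regular code has distance \(18\), and no lift of its base with affine cyclic shifts and prime lift size above \(19\) does better \cite{rate23}.
Their pair-partition construction gives a \((3,10)\)-regular \([[2230,896,24]]\) code of girth eight, but under rank and size conditions its circulant version satisfies \(d\le(J+1)!\) \cite{pp}.
Affine permutations can pass this bound.
Recent examples have distance \(28\) for degrees \((3,12)\) \cite{modular} and at least \(36\) for degrees \((3,8)\) \cite{verification}.
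We know of no published family with fixed degrees \(L>2J\) and girth eight whose distance is proved to grow polynomially.

The present paper gives such families for every \(J\ge3\) and every even \(L>2J\) (Theorem~\ref{thm:girth8}).
For odd \(J\) the row weight must be even, so this covers all degrees of positive design rate.
The bases are those of \cite{twobranch}, with the coefficient search replaced by a formula (Theorem~\ref{thm:coeff}).
A second family of bases gives arbitrarily large girth with the same rate and distance guarantees (Theorem~\ref{thm:large}).

The construction has three lift stages.
Orthogonality divides the edges of a base into classes, called walls, on which we keep the lift label constant.
The first lift prevents short walks from leaving a wall and returning to it.
The second removes short cycles.
The third is random and provides the distance.

Several tools come from earlier work.
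Pairing graphs, and the Tanner cycles that they force, are from \cite{pp}.
Lifting a CSS code by covering a two-dimensional complex is from Guemard \cite{guemard}.
Walls, clean complexes, and the use of subgroup separability to improve walls in a finite cover come from the work of Wise and Haglund \cite{wise,hw}.
Letting permutations act on two separate coordinates is the mechanism of the hypergraph product \cite{tz}.
Our codes are not hypergraph products, however, and the K\"unneth formula is not available for them.
The main new step is the distance argument of Theorem~\ref{thm:distance}, which uses the connectivity of the pairing graphs in its place.

\section{General Theory of Product Lifts}\label{sec:general}
This section proves a lifting theorem that does not refer to a field.
It assumes two conditions on the base, one on its pairing graphs and one on its walls.
Section~\ref{sec:bases} supplies bases that satisfy both.

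Throughout, \(J\ge3\) and \(L=2m\).
A CSS pair is \((J,L)\)-regular if both matrices have column weight \(J\) and row weight \(L\).
Its girth is the smaller of the girths of the Tanner graphs of \(H_X\) and \(H_Z\).
Its distance \(d\) is the least weight in \(\ker H_X\setminus\row(H_Z)\) or \(\ker H_Z\setminus\row(H_X)\).
A walk is \emph{reduced} if it never uses the same edge twice in succession.

\subsection{Incidence Rule, Pairing Graphs, and Walls}

\begin{definition}[Two-branch pair]\label{def:pair}
A \emph{two-branch pair} is a finite simple bipartite graph between rows \(X\sqcup Z\) and columns \(A\sqcup B\), together with a set of 4-cycles \(x\,a\,z\,b\), called \emph{squares}, where \(x\in X\), \(a\in A\), \(z\in Z\), \(b\in B\).
We require the following.
\begin{enumerate}
\item Each column has \(J\) neighbors in \(X\) and \(J\) neighbors in \(Z\).
\item Each row has \(m\) neighbors in \(A\) and \(m\) neighbors in \(B\).
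\item Each path of length two from \(X\) to \(Z\) lies in exactly one square.
\end{enumerate}
The matrices \(H_X\) and \(H_Z\) record the incidences of the rows in \(X\) and \(Z\).
\end{definition}

The squares match the common neighbors of \(x\) and \(z\) in \(A\) with those in \(B\), so \(H_XH_Z^{\mathsf T}=0\).
If there are \(n\) columns, then \(|A|=|B|=n/2\) and \(|X|=|Z|=Jn/L\).
The number of logical qubits therefore satisfies
\begin{equation}\label{eq:rate}
k\ge(1-2J/L)\,n .
\end{equation}

\begin{definition}[Admissible pairing graph]\label{def:admissible}
The \emph{pairing graph} \(\Lambda_v\) of a row \(v\) has the \(L\) neighbors of \(v\) as vertices, and one edge \(ab\) for each square containing \(v\).
It is bipartite and \(J\)-regular.
Such a graph is \emph{admissible} if it is simple and has the following property.
If deleting a set \(C\) with at most two vertices in each part disconnects the graph, then \(|C|=4\) and \(C\) does not span a 4-cycle.
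\end{definition}

\begin{definition}[Walls]
Edges of type \(XA\) or \(ZB\) are \emph{horizontal}, and edges of type \(XB\) or \(ZA\) are \emph{vertical}.
A \emph{wall} is a class of the equivalence relation on edges generated by being opposite in a square.
The pair is \emph{clean} if no two edges of one wall share a vertex.
\end{definition}

Let \(w\) be a horizontal wall of a clean pair, and let \(X_w,Z_w,A_w,B_w\) be the vertices of each class that it meets.
Then \(w\) is a perfect matching between \(A_w\cup Z_w\) and \(X_w\cup B_w\).
We write \(w(v)\) for the partner of \(v\), and call the subgraphs induced on these two sets the \emph{sides} of \(w\).
Completing paths of length two to squares gives three facts.
\begin{itemize}
\item[(W1)] All \(Z\)-neighbors of a column in \(A_w\) lie in \(Z_w\), and all \(X\)-neighbors of a column in \(B_w\) lie in \(X_w\).
\item[(W2)] The sides are connected, and \(v\mapsto w(v)\) is an isomorphism between them.
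It sends each edge to the opposite edge of a square, hence to an edge of the same vertical wall.
\item[(W3)] Let \(a\in A\) be adjacent to \(z\in Z\).
The \(J\) horizontal walls through \(a\) are the walls of the edges \(zb\), where \(b\) ranges over the neighbors of \(a\) in \(\Lambda_z\).
\end{itemize}
Exchanging \(A\) and \(B\) gives the corresponding notions for vertical walls.

\begin{definition}[Convexity]
A clean pair is \emph{\(r\)-convex} if, for each side \(Y\) of a horizontal wall, every reduced walk of at most \(r\) vertical edges with both ends in \(Y\) is contained in \(Y\), and the same holds with horizontal and vertical exchanged.
\end{definition}

\subsection{Lifts That Preserve Orthogonality}

\begin{definition}[Product lift]
Let \(\Omega_1,\Omega_2\) be finite sets.
Choose a permutation \(\sigma_w\) of \(\Omega_1\) for each horizontal wall and a permutation \(\tau_w\) of \(\Omega_2\) for each vertical wall.
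Direct horizontal edges from \(A\cup Z\) to \(X\cup B\), and vertical edges from \(B\cup Z\) to \(X\cup A\).
The \emph{product lift} replaces each vertex \(v\) by the vertices \((v,\alpha,\beta)\) with \((\alpha,\beta)\in\Omega_1\times\Omega_2\).
An edge \(v\to v'\) of the wall \(w\) is replaced by the edges
\[
(v,\alpha,\beta)\to(v',\sigma_w\alpha,\beta)
\qquad\text{or}\qquad
(v,\alpha,\beta)\to(v',\alpha,\tau_w\beta),
\]
according as it is horizontal or vertical.
The \emph{label graph} \(\Theta_1\) is the bipartite multigraph on \(\{0,1\}\times\Omega_1\) with one edge from \((1,\alpha)\) to \((0,\sigma_w\alpha)\) for each \(\alpha\) and each horizontal wall \(w\).
The label graph \(\Theta_2\) is defined in the same way from the \(\tau_w\).
\end{definition}

Thus each nonzero matrix entry becomes \(P_\sigma\otimes I\) or \(I\otimes P_\tau\), where \(P_\sigma\) is the permutation matrix of \(\sigma\).
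The next proposition shows that the permutations need not satisfy any equation.

\begin{proposition}[Properties inherited by a lift]\label{prop:inherit}
A product lift of a clean two-branch pair is a clean two-branch pair with the same degrees and pairing graphs, and its girth is no smaller.
Each side of a wall in the lift is a connected component of the preimage of a side of a base wall.
In particular, \(r\)-convexity is inherited.
\end{proposition}

\begin{proof}
A square whose walls carry \(\sigma\) and \(\tau\) lifts to the 4-cycles
\[
(z,\alpha,\beta),\quad(b,\sigma\alpha,\beta),\quad(x,\sigma\alpha,\tau\beta),\quad(a,\alpha,\tau\beta),
\]
which we take as the squares of the lift.
The projection is bijective on the edges and squares at each vertex.
This gives the incidence rule and the pairing graphs.
It also shows that reduced walks project to reduced walks, so the girth cannot decrease.
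Each wall projects into a wall, so the lift is clean.

A side \(\widetilde Y\) in the lift is connected and projects into a side \(Y\).
Each edge of \(Y\) at a vertex \(v\) lies in a square with the wall edge at \(v\).
Lifting this square shows that \(\widetilde Y\) contains every lift of that edge that meets \(\widetilde Y\).
Hence \(\widetilde Y\) is a component of the preimage of \(Y\).
\end{proof}

\subsection{The First Lift: Convex Walls}

We use M.~Hall's theorem \cite{hall}: if \(K\) is a finitely generated subgroup of a free group \(F\) and \(\omega\in F\setminus K\), then \(\varphi(\omega)\notin\varphi(K)\) for some homomorphism \(\varphi\) from \(F\) to a finite group.
By taking a direct product, one \(\varphi\) can serve finitely many pairs \((K,\omega)\).

The \emph{vertical word} \(\omega(p)\) of a walk \(p\) lies in the free group on the vertical walls.
It has one letter \(w^{\pm1}\) for each vertical edge of \(p\), with the sign given by the direction of travel and with later edges written on the left.
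The horizontal word is defined similarly.
In a clean pair, a reduced vertical walk has a reduced word, and it is determined by that word and its starting vertex.

\begin{theorem}[Existence of a convex lift]\label{thm:convex}
For every \(r\), each clean two-branch pair has an \(r\)-convex product lift.
\end{theorem}

\begin{proof}
Let \(Y\) be a side of a horizontal wall.
Let \(p\) be a reduced vertical walk of length at most \(r\) that starts at \(v\in Y\), ends in \(Y\), and is not contained in \(Y\).
Fix a reduced walk \(p'\) in \(Y\) from the end of \(p\) to \(v\).
Let \(K\) be the group of words of closed walks in \(Y\) based at \(v\), which is finitely generated.
Reducing the concatenation \(pp'\) removes only edges of \(Y\), so the result still leaves \(Y\).
Since a reduced walk from \(v\) is determined by its word, \(\omega(pp')\notin K\).

There are finitely many choices of \((Y,p)\).
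Choose \(\varphi\) with \(\varphi(\omega(pp'))\notin\varphi(K)\) for all of them.
Let \(\Omega_2\) be its target group, and let \(\tau_w\) be left multiplication by \(\varphi(w)\).
Choose \(\Omega_1\) and the \(\sigma_w\) by the same procedure with horizontal and vertical exchanged.

Suppose that a reduced vertical walk of length at most \(r\) in the lift has both ends in a side \(\widetilde Y\) and leaves it.
By Proposition~\ref{prop:inherit}, its projection \(p\) leaves the corresponding side \(Y\).
Closing the walk inside \(\widetilde Y\) gives a walk \(p''\) in \(Y\) with \(\varphi(\omega(pp''))=1\).
Then
\[
\varphi(\omega(pp'))=\varphi\bigl(\omega(p')\,\omega(p'')^{-1}\bigr)\in\varphi(K),
\]
a contradiction.
The argument for vertical walls is symmetric.
\end{proof}

\subsection{The Second Lift: Exclusion of Short Cycles}

A cycle of length \(g\) in \(\Lambda_z\) gives a closed reduced walk of length \(2g\) in the Tanner graph of \(H_X\), through the \(X\)-rows of the corresponding squares.
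No lift can therefore have girth above twice that of a pairing graph \cite{pp}.
The next theorem attains this limit.

\begin{theorem}[Girth of the second lift]\label{thm:girth}
Let \(\CC\) be a clean \(2g\)-convex two-branch pair whose pairing graphs are simple and have girth \(g\).
Then \(\CC\) has a product lift of girth \(2g\).
\end{theorem}

\begin{proof}
By Hall's theorem with \(K=\{1\}\), the free group on the horizontal walls has a finite quotient in which no nontrivial word of length at most \(2g\) vanishes.
The same holds for the vertical walls.
Lift \(\CC\) by left multiplication on these two quotients.
We regard each pair as a two-dimensional complex by filling its squares.

Suppose that the lifted Tanner graph of \(H_X\) has a cycle with \(t<g\) rows.
Both words of its projection to \(\CC\) are trivial.
We first show that this projection is contractible.
If it has a horizontal edge, then its horizontal word has two adjacent inverse letters.
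The walk therefore crosses a wall \(w\), follows a vertical walk \(p\), and crosses \(w\) in the opposite direction.
After reduction, \(p\) lies in one side of \(w\), by convexity.
By (W2), we can slide \(p\) across squares to the other side.
This removes two horizontal edges and keeps both words trivial.
Repeating the step leaves a vertical walk with trivial word, which reduces to a point.
The contraction lifts, so the original cycle is contractible.

By van Kampen's lemma, the cycle bounds a planar diagram of squares, and in a diagram of least area no two adjacent squares fold onto the same square \cite[Section~2]{mw}.
The diagram is a disk because the cycle has no repeated vertex.
Let \(f(v)\) be the number of square corners at a vertex \(v\) of the diagram.
Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{v\text{ interior}}(4-f(v))+\sum_{v\text{ on the boundary}}(2-f(v))=4 .
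\end{equation}
The corners around an interior row trace a cyclically reduced closed walk in its pairing graph, so \(f\ge g\ge4\) there.
The corners around an interior column trace such a walk in \(K_{J,J}\), so \(f\ge4\).
At a boundary column, both boundary edges lead to \(X\), while the edges around the column lead alternately to \(X\) and \(Z\).
Hence \(f\ge2\) there.
Each of the \(t\) boundary rows contributes at most \(1\) to \eqref{eq:euler}.
Finally, every square has a \(Z\)-vertex, and all \(Z\)-vertices are interior.
Thus \(4\le t+(4-g)\), contrary to \(t<g\).
The same argument applies to \(H_Z\).
\end{proof}

\subsection{The Third Lift: Exclusion of All Low-Weight Logical Operators}

Call a multigraph \emph{\(s\)-sparse} if every subgraph with \(v\) vertices, \(1\le v\le s\), has fewer than \(19v/18\) edges.
Appendix~\ref{app:sparse} shows that random label graphs are \(s\)-sparse with \(s\) proportional to their size.
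We use sparsity only through the following statement.

\begin{proposition}[Walks through vertices of degree two]\label{prop:thread}
Let \(H\) be a nonempty finite graph of minimum degree at least two.
Suppose that \(H\) maps to an \(s\)-sparse graph, injectively on the edges at each vertex, and that the image has at most \(s\) vertices.
Then \(H\) has a reduced walk with six vertices, each of degree two in \(H\).
\end{proposition}

\begin{proof}
The image \(H'\) has minimum degree at least two.
Suppose that \(H'\) has no such walk.
Then no component of \(H'\) is a cycle.
Suppressing the vertices of degree two leaves a multigraph with \(v_3\) vertices and \(e_3\ge3v_3/2\) edges, each of which contained at most five suppressed vertices.
If \(H'\) has \(v\) vertices and \(e\) edges, then
\[
v\le v_3+5e_3\le17e_3/3,\qquad e-v=e_3-v_3\ge e_3/3\ge v/17 .
\]
This contradicts sparsity, so \(H'\) has such a walk.
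A vertex of \(H\) above a vertex of degree two also has degree two, and its two edges map onto the two edges below.
The walk therefore lifts to \(H\).
\end{proof}

The next theorem is the central step.
Its proof removes a kernel vector one value of \(\alpha\) at a time.
Most walls through the chosen value each propose a set of \(Z\)-rows to add, and admissibility forces the proposals to agree.

\begin{theorem}[Distance lower bound]\label{thm:distance}
Let \(\CC\) be a clean 4-convex two-branch pair with admissible pairing graphs and at most \(D\) walls in each direction.
If both label graphs of a product lift of \(\CC\) are \(s\)-sparse, then the lifted code has \(d>s/(D+1)\).
\end{theorem}

\begin{proof}
Exchanging \(X\) with \(Z\) and \(A\) with \(B\) inverts the permutations and preserves the hypotheses.
It therefore suffices to treat \(\ker H_X\).
In this proof, \(H_X,H_Z\) are the lifted matrices, while \(X,Z,A,B\) and all walls belong to \(\CC\).

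Lifted vertical edges do not change \(\alpha\).
For each \(\alpha\), they form the same graph \(G\), with vertices \((v,\beta)\).
Send \((v,\beta)\) to \((1,\beta)\) if \(v\in B\cup Z\), and to \((0,\beta)\) otherwise.
Since \(\CC\) is clean, this maps \(G\) to \(\Theta_2\) injectively on the edges at each vertex.
For a binary vector \(y\) on \(B\times\Omega_2\) or \(Z\times\Omega_2\), let \(\partial y\) be the vector on \(X\times\Omega_2\) or \(A\times\Omega_2\) obtained by summing \(y\) over neighbors in \(G\).

For a vector \(c\) on the lifted columns, let \(c_A^\alpha\) and \(c_B^\alpha\) be its two parts at a fixed \(\alpha\).
The equation \(H_Xc=0\) reads
\begin{equation}\label{eq:kernel}
(\partial c_B^{\alpha'})(x,\beta)=\sum_{w:\,x\in X_w}c_A^{\sigma_w^{-1}\alpha'}(w(x),\beta),
\end{equation}
where the sum is over horizontal walls.
Fix \(T\subseteq\Omega_2\) with \(|T|\le s/(D+1)\).
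We prove the following claim by induction on \(|S|\).
\begin{quote}
If \(c\in\ker H_X\), every \(c_B^\alpha\) is supported in \(B\times T\), and the set \(S=\{\alpha:c_A^\alpha\ne0\}\) has at most \(s/(D+1)\) elements, then \(c\in\row(H_Z)\).
\end{quote}
Every kernel vector of weight at most \(s/(D+1)\) meets these conditions for some \(T\), so the claim proves the theorem.
The subgraphs of \(G\) used below consist of vertices of \((B\cup Z)\times T\) and some of their neighbors.
Their images in \(\Theta_2\) have at most \((D+1)|T|\le s\) vertices, as Proposition~\ref{prop:thread} requires.

\smallskip\noindent\emph{Step 1: confinement to a wall.}
Let \(y\) be supported in \(B\times T\), and let \(w\) be a horizontal wall.
We show that if \(\partial y\) is supported in \(X_w\times\Omega_2\), then \(y\) is supported in \(B_w\times\Omega_2\).

Let \(H\) be the subgraph of \(G\) induced by the support vertices \((b,\beta)\) with \(b\notin B_w\) and their neighbors \((x,\beta')\) with \(x\notin X_w\).
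Suppose that \(H\) is nonempty.
Each row of \(H\) has an even number of neighbors in the support of \(y\), and by (W1) they all lie in \(H\).
Its degree is thus at least two.
By convexity, a column \(b\notin B_w\) has at most one neighbor in \(X_w\), so each column of \(H\) has degree at least \(J-1\ge2\).
Proposition~\ref{prop:thread} gives a reduced walk in \(H\), lying over some \(b,x,b'\), in which both columns have degree two.
Since \(J\ge3\), both \(b\) and \(b'\) have a neighbor in \(X_w\).
This gives a reduced vertical walk of length four from \(X_w\) to \(X_w\) through \(x\notin X_w\), contrary to 4-convexity.

Similarly, \(\partial y=0\) implies \(y=0\).
Otherwise the support and its neighbors form a graph of minimum degree at least two whose columns have degree \(J\ge3\), which Proposition~\ref{prop:thread} excludes.
By \eqref{eq:kernel}, this proves the claim when \(S\) is empty.

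\smallskip\noindent\emph{Step 2: choice of \(\alpha\).}
Let \(S\) be nonempty.
Call a horizontal wall \(w\) \emph{private} for \(\alpha\in S\) if exactly one edge of \(\Theta_1\) joins \((0,\sigma_w\alpha)\) to \(\{1\}\times S\).
Some \(\alpha\in S\) has at most two nonprivate walls.
Indeed, otherwise the edges given by nonprivate walls form a subgraph of \(\Theta_1\) with at most \((D+1)|S|\le s\) vertices, of degree at least three in one part and at least two in the other.
This contradicts Proposition~\ref{prop:thread}.
Fix such an \(\alpha\).

Let \(w\) be private, and put \(\alpha'=\sigma_w\alpha\).
In \eqref{eq:kernel}, only the term for \(w\) can be nonzero.
Thus \((\partial c_B^{\alpha'})(x,\beta)\) equals \(c_A^\alpha(w(x),\beta)\) for \(x\in X_w\), and vanishes for other \(x\).
By Step~1, \(c_B^{\alpha'}\) is supported in \(B_w\times T\).
Transfer it to the other side of the wall by setting
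\[
y_w(z,\beta)=c_B^{\alpha'}(w(z),\beta)\quad(z\in Z_w),\qquad y_w(z,\beta)=0\quad(z\notin Z_w).
\]
Then \(y_w\) is supported in \(Z\times T\).
By (W1) and (W2),
\begin{equation}\label{eq:local}
\partial y_w=c_A^\alpha\quad\text{on }A_w\times\Omega_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: agreement of the private walls.}
We show that \(y_w(z,\beta)\) is the same for all private walls \(w\) through \(z\).
Call an edge of \(G\) from \((z,\beta)\) to \((a,\beta')\) \emph{split} if two private walls \(w,w'\) through \(a\) satisfy \(y_w(z,\beta)\ne y_{w'}(z,\beta)\).
Let \(H\) be the graph formed by the split edges.
By \eqref{eq:local}, \(\partial y_w\) and \(\partial y_{w'}\) agree at \((a,\beta')\).
The two vectors must therefore differ at a second neighbor of \((a,\beta')\).
So every column of \(H\) has degree at least two.

Now fix \((z,\beta)\).
The vertices \(b\in B\) of \(\Lambda_z\) correspond bijectively to the horizontal walls through \(z\).
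Let \(E\) be the set of those whose wall is not private, so \(|E|\le2\).
Color every other \(b\) with the value \(y_w(z,\beta)\) of its wall.
By (W3), the split edges at \((z,\beta)\) correspond to the vertices \(a\) of \(\Lambda_z\) that are adjacent to both colors.
Let \(U\) be the set of these vertices.
If both colors occur, then deleting \(E\cup U\) disconnects \(\Lambda_z\).
Admissibility then gives
\begin{equation}\label{eq:cases}
|U|\ge3,\qquad\text{or}\qquad |U|=|E|=2\ \text{ and }E\cup U\text{ does not span a 4-cycle}.
\end{equation}
Hence \((z,\beta)\) belongs to \(H\) exactly when both colors occur, and in that case \(\beta\in T\) and its degree is at least two.

Suppose that \(H\) is nonempty.
Proposition~\ref{prop:thread} gives a reduced walk in \(H\), lying over some \(z^-,a,z,a',z^+\), whose three rows have degree two.
By \eqref{eq:cases}, each of these rows lies on two nonprivate walls.
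So there are exactly two nonprivate walls \(w_1,w_2\), and \(z^-,z,z^+\in Z_{w_1}\cap Z_{w_2}\).
Convexity gives \(a,a'\in A_{w_1}\cap A_{w_2}\).
At the middle row we have \(U=\{a,a'\}\), and by (W3) both \(a\) and \(a'\) are adjacent to both vertices of \(E\).
Thus \(E\cup U\) spans a 4-cycle, contrary to \eqref{eq:cases}.
So \(H\) is empty, and the private walls agree.

\smallskip\noindent\emph{Step 4: reduction.}
Every \(z\) and every \(a\) lies on at least three horizontal walls, hence on a private one.
Let \(y(z,\beta)\) be the common value from Step~3.
By (W1) and \eqref{eq:local}, \(\partial y=c_A^\alpha\) everywhere.
Add to \(c\) the rows \((z,\alpha,\beta)\) of \(H_Z\) for which \(y(z,\beta)=1\).
This clears \(c_A^\alpha\) and leaves the other \(A\)-entries unchanged.
It changes \(B\)-entries only at coordinates \(\beta\in T\), because horizontal edges preserve \(\beta\).
The new kernel vector satisfies the hypotheses of the claim with \(S\setminus\{\alpha\}\), and the induction is complete.
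\end{proof}

\subsection{Distance Upper Bound and the Lifting Theorem}

A dimension count shows that the lower bound has the correct order.

\begin{proposition}[Distance upper bound]\label{prop:upper}
If \(L>2J\), every product lift of a two-branch pair with \(n_0\) columns has \(d\le n_0|\Omega_2|/2\).
\end{proposition}

\begin{proof}
In this proof all objects refer to the lift.
Let \(V_B\) be the restriction of \(H_X\) to the columns \(B\), and let \(V_A\) be the restriction of \(H_Z\) to the columns \(A\).
Put \(t_B=|X|-\rank V_B\) and \(t_A=|Z|-\rank V_A\).
The vectors of \(\row(H_Z)\) supported in \(B\) form a space of dimension at most \(t_A\).
Those of \(\row(H_X)\) supported in \(A\) form a space of dimension at most \(t_B\).
Since
\[
(\dim\ker V_B-t_A)+(\dim\ker V_A-t_B)=n-|X|-|Z|>0,
\]
one of the two kernels contains a nontrivial logical operator.
Both matrices consist of vertical edges, so they are block diagonal with respect to \(\alpha\).
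The part of this operator in some block is therefore nontrivial, and a block has \(n_0|\Omega_2|/2\) columns.
\end{proof}

\begin{theorem}[Lifting theorem]\label{thm:main}
Let \(J\ge3\) and \(L>2J\).
Let \(\CC_0\) be a clean \((J,L)\)-regular two-branch pair whose pairing graphs are admissible and have girth \(g\).
There are constants \(n_0\) and \(\varepsilon>0\) such that, for every sufficiently large \(N\), some iterated product lift of \(\CC_0\) is a \((J,L)\)-regular CSS code of girth \(2g\) with
\[
n=n_0N^2,\qquad k\ge(1-2J/L)\,n,\qquad \varepsilon N\le d\le n_0N/2 .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:convex} with \(r=2g\), and then Theorem~\ref{thm:girth}.
By Proposition~\ref{prop:inherit}, the result is a clean 4-convex pair \(\CC\) of girth \(2g\) with the same pairing graphs.
Let it have \(n_0\) columns and at most \(D\) walls in each direction.
Lift \(\CC\) with \(|\Omega_1|=|\Omega_2|=N\), using an independent uniform permutation for each wall.
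The degrees and girth are unchanged, and \eqref{eq:rate} gives the rate.
By Proposition~\ref{prop:sparse}, both label graphs are \(\delta N\)-sparse with probability tending to one, where \(\delta>0\) depends only on \(D\).
Theorem~\ref{thm:distance} gives the lower bound with \(\varepsilon=\delta/(D+1)\), and Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

\section{Concrete Bases for Section~\ref{sec:general}}\label{sec:bases}
This section constructs clean bases with admissible pairing graphs.
To check that a base is clean, it is enough to label its edges so that opposite edges of a square have equal labels, while distinct edges of the same direction at a vertex have different labels.

\subsection{Closed-Form Finite-Field Coefficients}

We recall the base of \cite{twobranch}.
Let \(M\le\F_q^\times\) have order \(m\).
Choose coefficients \(\xi_i^{(\lambda)},\zeta_j^{(\lambda)}\in\F_q\) for \(0\le i,j<J\) and \(\lambda\in\{0,1\}\).
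The column \((\lambda,t,h)\in\{0,1\}\times\F_q\times M\) meets the \(X\)-rows \((i,t+\xi_i^{(\lambda)}h)\) and the \(Z\)-rows \((j,t+\zeta_j^{(\lambda)}h)\).
Each row contains exactly one column for each \((\lambda,h)\).
The \emph{coset conditions} require the \(2J\) coefficients of each branch to be distinct, and
\begin{equation}\label{eq:coset}
\frac{\zeta_j^{(0)}-\xi_i^{(0)}}{\zeta_j^{(1)}-\xi_i^{(1)}}\in M,\qquad
\frac{\xi_{i'}^{(0)}-\xi_i^{(0)}}{\xi_{i'}^{(1)}-\xi_i^{(1)}}\notin M,\qquad
\frac{\zeta_{j'}^{(0)}-\zeta_j^{(0)}}{\zeta_{j'}^{(1)}-\zeta_j^{(1)}}\notin M
\end{equation}
for all \(i,j\), all \(i'\ne i\), and all \(j'\ne j\).
They imply orthogonality and the absence of same-type 4-cycles \cite[Theorems~2 and~3]{twobranch}.
In that paper, feasibility is decided by an exhaustive search for each field.
The next theorem decides it for all fields.

\begin{theorem}[Exact feasibility of the coset conditions]\label{thm:coeff}
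The coset conditions have a solution if and only if \(J\le m<q-1\).
In that case, if \(\gamma\) generates \(M\) and \(\kappa\in\F_q^\times\setminus M\), one solution is
\begin{equation}\label{eq:formula}
\xi_i^{(0)}=\gamma^i,\qquad \zeta_j^{(0)}=\kappa\gamma^j,\qquad
\xi_i^{(1)}=-\kappa\gamma^{-i},\qquad \zeta_j^{(1)}=-\gamma^{-j}.
\end{equation}
\end{theorem}

\begin{proof}
The second condition in \eqref{eq:coset} forces \(M\ne\F_q^\times\).
Fix \(i\).
If the first ratio took the same value \(\mu\in M\) for two indices \(j\ne j'\), then subtraction would show that the third ratio equals \(\mu\).
So the first ratio takes \(J\) distinct values in \(M\), and \(J\le m\).

Conversely, suppose that \(J\le m\) and \(\kappa\notin M\).
Then the coefficients \eqref{eq:formula} are distinct within each branch.
The three ratios in \eqref{eq:coset} are \(\gamma^{i+j}\), \(\gamma^{i+i'}/\kappa\), and \(\kappa\gamma^{j+j'}\), respectively.
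Only the first lies in \(M\).
\end{proof}

For example, the degrees \((4,8)\), \((4,24)\), and \((4,26)\) are feasible over \(\F_9\), \(\F_{25}\), and \(\F_{27}\).
The base lengths are \(72\), \(600\), and \(702\), compared with the lengths \(104\), \(888\), and \(1378\) tabulated in \cite{twobranch}.

\subsection{Girth Eight for Every Even Row Weight}

Let \(\Lambda(m,J)\) be the bipartite graph with vertices \(a_p,b_p\), \(p\in\Z/m\Z\), in which \(a_p\) is adjacent to \(b_p,\ldots,b_{p+J-1}\).
For \(m\ge J\ge3\) it has girth four, and Appendix~\ref{app:admissible} shows that it is admissible.

\begin{theorem}[Regular girth-eight codes with square-root distance]\label{thm:girth8}
For every \(J\ge3\) and every even \(L>2J\), there is an infinite family of \((J,L)\)-regular CSS codes with girth eight, rate at least \(1-2J/L\), and distance \(\Theta(\sqrt n)\).
They can be obtained as lifts of the finite-field base with coefficients \eqref{eq:formula}.
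\end{theorem}

\begin{proof}
Put \(m=L/2\).
By Dirichlet's theorem, there is a prime \(q>m+1\) with \(q\equiv1\pmod m\), so Theorem~\ref{thm:coeff} applies.
Let \(A\) and \(B\) be the branches \(\lambda=0\) and \(\lambda=1\).
An \(X\)-row \((i,\rho)\) and a \(Z\)-row \((j,\rho')\) share a column of branch \(\lambda\) with subgroup coordinate \(h\) exactly when
\[
\rho'-\rho=(\zeta_j^{(\lambda)}-\xi_i^{(\lambda)})h .
\]
They therefore share either no column or one column in each branch.
In the second case, the subgroup coordinates \(h\) in \(A\) and \(h'\) in \(B\) satisfy
\begin{equation}\label{eq:pairing}
h'=\gamma^{i+j}h .
\end{equation}
These 4-cycles are the squares of a two-branch pair.
Fixing \(i\) or \(j\) in \eqref{eq:pairing} shows that every pairing graph is isomorphic to \(\Lambda(m,J)\).

Label edges of the types \(XA\), \(ZB\), \(XB\), and \(ZA\) by
\[
\gamma^ih,\qquad\gamma^{-j}h',\qquad\gamma^{-i}h',\qquad\gamma^jh,
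\]
respectively.
By \eqref{eq:pairing}, opposite edges have equal labels.
At a column, edges of the same direction have different \(i\) or different \(j\).
At a row, they have different subgroup coordinates.
In both cases their labels differ, so the pair is clean.
Theorem~\ref{thm:main} applies with \(g=4\).
\end{proof}

\begin{example}[The degrees \((3,10)\)]
Take \(q=11\), \(\gamma=3\), \(M=\{1,3,9,5,4\}\), and \(\kappa=-1\).
Formula \eqref{eq:formula} gives
\[
\xi^{(0)}=(1,3,9),\quad\zeta^{(0)}=(10,8,2),\quad\xi^{(1)}=(1,4,5),\quad\zeta^{(1)}=(10,7,6).
\]
This base has \(110\) columns.
It has lifts with the degrees and design rate of the code in \cite{twobranch}, with girth eight, and with distance \(\Theta(\sqrt n)\).
\end{example}

\subsection{Prescribed Pairing Graphs and Larger Girth}

By Theorem~\ref{thm:main}, larger girth only requires a different pairing graph.
The next proposition realizes any bipartite one.
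Its base contains Tanner 4-cycles, which the lifts remove.

\begin{proposition}[A base for each pairing graph]\label{prop:anygraph}
Let \(\Lambda\) be a simple \(J\)-regular bipartite graph on \(L\) vertices.
There is a clean \((J,L)\)-regular two-branch pair whose pairing graphs are all isomorphic to \(\Lambda\).
\end{proposition}

\begin{proof}
Let \(V_0,V_1\) be the parts of \(\Lambda\).
Put \(A=V_0\times V_0\) and \(B=V_1\times V_1\), and let \(X\) and \(Z\) be copies of the edge set of \(\Lambda\).
The \(Z\)-row \((p_0,p_1)\) contains \(\{p_0\}\times V_0\) and \(\{p_1\}\times V_1\).
The \(X\)-row \((p_0',p_1')\) contains \(V_0\times\{p_0'\}\) and \(V_1\times\{p_1'\}\).
These rows share exactly the columns \((p_0,p_0')\) and \((p_1,p_1')\), which form a square with them.
The degrees are \(J\) and \(L\), and every pairing graph is a copy of \(\Lambda\).

Label the horizontal edges of this square by \((p_0,p_1')\) and its vertical edges by \((p_1,p_0')\).
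Each label depends only on its edge, and a label together with one endpoint determines the other endpoint.
Hence the pair is clean.
\end{proof}

\begin{theorem}[Larger girth]\label{thm:large}
Let \(J\ge3\).
In each of the following cases there is an infinite family of \((J,L)\)-regular CSS codes with rate at least \(1-2J/L\) and distance \(\Theta(\sqrt n)\).
\begin{enumerate}
\item The girth is twelve, \(J-1\) is a prime power, and \(L=2(J^2-J+1)\).
\item The girth exceeds any prescribed number \(g_0\), and \(L\) is any even number that is sufficiently large in terms of \(J\) and \(g_0\).
\end{enumerate}
\end{theorem}

\begin{proof}
For the first case, let \(\Lambda\) be the incidence graph of a projective plane of order \(J-1\).
It has girth six, and it is admissible by Appendix~\ref{app:admissible}.
The same appendix gives admissible graphs of large girth for the second case.
Apply Proposition~\ref{prop:anygraph} and Theorem~\ref{thm:main}.
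\end{proof}

The row weight in the first case is the least possible.
Indeed, a row of \(H_Z\) is a nonzero vector of \(\ker H_X\), and at girth twelve Tanner's tree bound \cite{tanner} gives such a vector weight at least \(2(J^2-J+1)\).
For \(J=3\), we obtain \((3,14)\)-regular codes with girth twelve, rate at least \(4/7\), and distance \(\Theta(\sqrt n)\).

\section{Discussion}
Theorems~\ref{thm:girth8} and~\ref{thm:large} show that exact regularity and large girth are compatible with the distance scaling of hypergraph products, for column weight three and at rates arbitrarily close to one.
The distance proof treats all supports at once, so it needs neither a list of forbidden patterns nor an enumeration.

The results are asymptotic.
The first two lifts are of constant size, but they come from Hall's theorem and may be very large, and the constant \(\varepsilon\) is correspondingly small.
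We therefore claim no improvement at the particular lengths studied in \cite{twobranch,pp,modular}, and we report no decoding measurements.
The third lift is random and succeeds with probability tending to one.
A practical next step is to search for small clean 4-convex bases, to which Theorem~\ref{thm:distance} applies directly.

Two further questions are not settled here.
Our pairing graphs are bipartite, which excludes odd row weights when \(J\) is even.
Also, Proposition~\ref{prop:upper} shows that product lifts of a fixed base with \(|\Omega_1|=|\Omega_2|\) cannot exceed square-root distance.
Linear distance with prescribed degrees and girth would need a different final lift.

\appendix
\section{Sparsity of Random Label Graphs}\label{app:sparse}

\begin{proposition}\label{prop:sparse}
Fix \(D\), and put \(\delta=(108D^2)^{-18}\).
The label graph of at most \(D\) independent uniform permutations of an \(N\)-element set is \(\delta N\)-sparse with probability tending to one as \(N\to\infty\).
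\end{proposition}

\begin{proof}
Fix a set of \(v\le\delta N\) vertices, and put \(\ell=\lceil19v/18\rceil\), so that \(v\le\ell\le2v\).
Each edge inside the set is specified by a permutation and a starting vertex in the set.
There are at most \(\binom{Dv}{\ell}\le(3D)^{2v}\) ways to specify \(\ell\) edges.
All of them end in the set with probability at most \((v/N)^\ell\).
There are \(\binom{2N}{v}\le(6N/v)^v\) vertex sets, so the failure probability is at most
\[
\sum_{1\le v\le\delta N}\bigl(54D^2(v/N)^{1/18}\bigr)^v .
\]
The term with index \(v\) is at most \(2^{-v}\), and for fixed \(v\) it tends to zero.
The sum therefore tends to zero.
\end{proof}

\section{Admissibility of the Pairing Graphs}\label{app:admissible}
In each case below, suppose that deleting a set \(C\) with at most two vertices in each part disconnects the graph.
Since \(J\ge3\), every remaining vertex has a remaining neighbor.

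\paragraph{The graph \(\Lambda(m,J)\).}
Color one component of the remaining graph \(0\) and the others \(1\).
Both colors occur among the remaining vertices \(b_p\).
Going around \(\Z/m\Z\), we find two pairs \((b_p,b_{p+t})\) and \((b_{p'},b_{p'+t'})\) of consecutive remaining vertices with different colors, where \(p\ne p'\).
At most two vertices \(b_i\) were deleted, so \(t+t'\le4\).
We may assume that \(t\le t'\), and hence \(t\le2\).

The \(J-t\) vertices \(a_i\) with \(i\in I=\{p-J+1+t,\ldots,p\}\) are adjacent to both \(b_p\) and \(b_{p+t}\), so they belong to \(C\).
The same holds for the interval \(I'\) of the second pair.
Thus \(|I\cup I'|\le2\).

If \(t=t'\), then \(I\) and \(I'\) are distinct intervals of length \(J-t\ge1\), which forces \(J=3\) and \(t=t'=2\).
If \(t<t'\), then \(t=1\), so \(J=3\) and \(I=\{p-1,p\}\).
In this case \(t'=2\) would give \(I'=\{p'\}\) and \(p'=p-1\), so that \(b_p=b_{p'+1}\) would be deleted.
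Hence \(t'=3\).

In both surviving cases, \(J=3\) and \(C\) has two vertices in each part.
The vertex \(a_p\in C\) has two neighbors outside \(C\), so it has at most one in \(C\).
Therefore \(C\) does not span a 4-cycle.

\paragraph{Projective planes.}
The incidence graph has no 4-cycle, so we only need to exclude \(|C|\le3\).
By duality, we may assume that \(C\) contains at most one line.
It suffices to connect any two remaining lines.
If their common point remains, there is nothing to prove.
Otherwise, one of them contains no other deleted point, and so has at least two remaining points.
Join these two points to a remaining point of the other line.
This gives two distinct lines, at least one of which remains.

\paragraph{Graphs of large girth.}
Consider the union of \(J\) independent uniform perfect matchings between two sets of size \(m\).
As \(m\to\infty\), its second adjacency eigenvalue is at most \(2\sqrt{J-1}+o(1)\) with probability tending to one \cite{bc}.
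Its numbers of cycles of fixed lengths converge to independent Poisson variables \cite{gjr}, so its girth exceeds any fixed number with probability bounded away from zero.
Since \(2\sqrt{J-1}<J\), there is \(\eta=\eta(J)>0\) with the following property.
For all large \(m\), some such graph has girth greater than \(\max\{g_0,\,3J/\eta+4\}\), and at least \(\eta|U|\) edges leave each set \(U\) of at most \(m\) vertices.

This graph is simple and has no 4-cycle, so again we only need to exclude \(|C|\le3\).
Let \(U\) be a smallest component after deleting \(C\).
At most \(3J\) edges leave \(U\), so \(|U|\le3J/\eta\), and \(U\cup C\) induces a forest.
The \((J-2)|U|+2\) edges leaving the tree \(U\) thus end at distinct vertices of \(C\).
This forces \(J=3\) and \(|U|=1\).
Then \(C\) has three vertices in one part, a contradiction.

\end{document}
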